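\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\CMO}{\operatorname{CMO}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ave}[1]{\langle #1\rangle}

\title[Optimal kernel classes for commutator estimates]{Rough singular integrals: optimal kernel classes for commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Orlicz classes of kernels for which the Coifman--Rochberg--Weiss theorem holds for homogeneous singular integrals $T_\Omega$. For commutators of order $m$ the optimal class is $L(\log L)^{m+1}$ for even kernels and $L(\log L)^m$ for odd kernels. In particular, the sufficient condition found by Hu in 2003 cannot be improved, and $[b,T_\Omega]$ can be unbounded on every $L^p$ with $b\in\BMO$ and $\Omega\in L\log L$. The reason is that commutator estimates force the symbol of a homogeneous Fourier multiplier to be logarithmically H\"older continuous. Conversely, a Dini condition on the symbol is sufficient on $L^2$, and this condition is sharp.
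\end{abstract}

\maketitle

\section{Introduction}
Homogeneous singular integrals in $\R^d$, $d\ge2$, are the operators
\[
T_\Omega f(x)=\operatorname{p.v.}\int_{\R^d}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\ud y,\qquad \int_{\Sp}\Omega=0.
\]
Calder\'on--Zygmund \cite{CZ} proved that $T_\Omega$ is bounded on $L^p$, $1<p<\infty$, if $\Omega\in L\log L(\Sp)$, or if $\Omega$ is odd and integrable. The class $L\log L$ is optimal by Weiss--Zygmund \cite{WZ}. We are interested in the corresponding problem for the commutators
\[
C_b^0(T)=T,\qquad C_b^m(T)=[b,C_b^{m-1}(T)],\qquad b\in\BMO(\R^d).
\]

Coifman--Rochberg--Weiss \cite{CRW} bounded these commutators for Lipschitz $\Omega$. For $\Omega\in L^q$, $q>1$, enough weighted estimates are available \cite{Duo,Wat} to obtain the same conclusion from the Cauchy integral formula, see \'Alvarez--Bagby--Kurtz--P\'erez \cite{ABKP}. Below $L^q$, Hu \cite{Hu03} proved that $\Omega\in L(\log L)^{m+1}$ suffices for the commutator of order $m$. There are related results under the Grafakos--Stefanov condition \cite{GS}
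\begin{equation}\label{eq:GS}
\sup_{\xi\in\Sp}\int_{\Sp}|\Omega(\theta)|\log^a\frac1{|\xi\cdot\theta|}\ud\theta<\infty.
\end{equation}
For instance, $a>m+1$ gives $L^2$ boundedness \cite{Hu01}; see Chen--Ding \cite{CD} for $L^p$ estimates.

All these results ask more of $\Omega$ than the boundedness of $T_\Omega$ does. To our knowledge, it has remained open whether the additional logarithms are needed, and even whether $\Omega\in L\log L$ suffices for $[b,T_\Omega]$. Our main result settles this for all orders.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $m\ge1$. Consider either even kernels and $n=m+1$, or odd kernels and $n=m$.
\begin{enumerate}
\item If $\Omega\in L(\log L)^n(\Sp)$ has the given parity and mean zero, then
\[
\|C_b^m(T_\Omega)\|_{L^p\to L^p}\lesssim_\Omega\|b\|_{\BMO}^m,\qquad 1<p<\infty.
\]
\item Let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\liminf_{t\to\infty}\Phi(t)/\log^nt=0$. Then there is a real $\Omega$ of the given parity and mean zero, with
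\[
\int_{\Sp}|\Omega|\Phi(|\Omega|)<\infty\qquad\text{and}\qquad\Omega\in\bigcap_{0\le a<n}L(\log L)^a,
\]
and a real $b\in\CMO$, such that $C_b^m(T_\Omega)$ is unbounded on every $L^p$, $1<p<\infty$. In the even case the kernel of $T_\Omega$ also satisfies H\"ormander's condition.
\end{enumerate}
\end{thm}

Here $\CMO$ is the closure of $C_c^\infty$ in $\BMO$. The even case of (1) is Hu's theorem, and the main point is (2). It shows that the Coifman--Rochberg--Weiss theorem fails in both classes of Calder\'on and Zygmund. It also shows that \eqref{eq:GS} is insufficient for $a<m+1$, since $\Omega\in L(\log L)^a$ implies \eqref{eq:GS}. We do not decide the endpoint $a=m+1$ of \eqref{eq:GS}.

The counterexamples come from a necessary condition that applies to every homogeneous multiplier. We write $\widehat{T_\sigma f}=\sigma\widehat f$, and call $\sigma$ \emph{homogeneous} if $\sigma(t\xi)=\sigma(\xi)$ for $t>0$.

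\begin{thm}\label{thm:nec}
Let $d\ge2$ and $m\ge1$, and let $\sigma\in L^\infty(\R^d)$ be homogeneous. Suppose that for every real $b\in\CMO$ the commutator $C_b^m(T_\sigma)$ is bounded on some $L^p$, $1<p<\infty$. Then, after modifying $\sigma$ on a null set, we have
\[
|\sigma(\theta)-\sigma(\theta')|\le C\log^{-m}\Big(e+\frac1{|\theta-\theta'|}\Big),\qquad\theta,\theta'\in\Sp.
\]
\end{thm}

For the converse direction, put $\|\sigma\|_{M_p}=\|T_\sigma\|_{L^p\to L^p}$ and
\[
\omega_p(\sigma,t)=\sup_{\|A\|\le t}\|\sigma\circ(I+A)-\sigma\|_{M_p},\qquad0<t\le\tfrac12,
\]
where $A$ runs over real $d\times d$ matrices. For homogeneous $\sigma$, the quantity $\omega_2(\sigma,t)$ is at most the ordinary modulus of continuity of $\sigma|_{\Sp}$ at $2t$.

\begin{thm}\label{thm:suff}
Let $m\ge1$, $1<p<\infty$ and $\|\sigma\|_{M_p}<\infty$. Then
\[
\|C_b^m(T_\sigma)\|_{L^p\to L^p}\lesssim\Big(\|\sigma\|_{M_p}+\int_0^{1/2}\omega_p(\sigma,t)\log^{m-1}\frac1t\,\frac{\ud t}t\Big)\|b\|_{\BMO}^m.
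\]
\end{thm}

For $p=2$ we show that this Dini condition cannot be relaxed to any larger class of moduli of continuity, even for homogeneous symbols. For an individual symbol and a fixed $m$, a gap remains between Theorems \ref{thm:nec} and \ref{thm:suff}. It disappears when all orders are considered together.

\begin{cor}\label{cor:all}
Let $d\ge2$ and let $\sigma\in L^\infty(\R^d)$ be homogeneous. The commutators $C_b^m(T_\sigma)$ are bounded on $L^2$ for all $m\ge1$ and $b\in\BMO$ if and only if $\sigma$ has a representative whose modulus of continuity on $\Sp$ is $O(\log^{-m}(1/t))$ as $t\to0$ for every $m$.
\end{cor}

Our upper bounds follow the method by which Airta--Li--Martikainen \cite{ALM} bound commutators of Zygmund singular integrals in a regime where weighted estimates fail; see also \cite{FLM} for the flag setting. They expand products with $b$ into paraproducts and bound all but one of these separately. In the remaining term, $b$ appears only through differences of averages. These are telescoped along a chain of rectangles, at a cost proportional to the length of the chain.

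This idea gives Theorem \ref{thm:suff}. That theorem is close in spirit to the Fourier transform criteria of \cite{Hu01,Hu03} and to the use of Bony's paraproduct in \cite{CD}. It can also be approached by interpolation with change of measure, as in \cite{HRT,Wat}.

The new observation is that for homogeneous symbols \emph{the cost of the chain is actually incurred}. A chain of $N$ scales produces a function with bounded $\BMO$ norm that equals $Ne^{2\pi i\eta\cdot x}$ on the whole slab $|x_d|\le1$, whenever $\eta$ is parallel to the slab and $|\eta|\le2^{-N}$. Confining a test function to the slab spreads its frequencies in the direction $e_d$. If those frequencies lie on the ray through $e_d$, a homogeneous symbol does not see the spreading. This leads to Theorem \ref{thm:nec}.

The paper is organized as follows. Section \ref{sec:prelim} contains the definitions and the two lemmas on chains. Section \ref{sec:upper} develops the paraproduct expansion and ends with the proof of Theorem \ref{thm:suff}. Theorem \ref{thm:nec} and Corollary \ref{cor:all} are proved in Section \ref{sec:lower}, and Theorem \ref{thm:main} in Section \ref{sec:rough}. Appendix \ref{app} gives the multipliers that show the sharpness of the Dini condition.

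\section{Multipliers and chains of averages}\label{sec:prelim}
\subsection{Commutator forms}
Implicit constants may depend on $d$, $m$, $p$ and fixed auxiliary functions. We use $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\ud x$ and the bilinear pairing $\ave{f,h}=\int fh$. The Hardy--Littlewood maximal operator is $M$. Recall that $\|\sigma\|_\infty\le\|\sigma\|_{M_p}=\|\sigma\circ B\|_{M_p}$ for every invertible matrix $B$.

For $\sigma\in L^\infty$, $b\in\BMO$ and $f,h\in C_c^\infty$ the commutator is defined by
\begin{equation}\label{eq:form}
\ave{C_b^m(T_\sigma)f,h}=\sum_{k=0}^m(-1)^k\binom mk\ave{T_\sigma(b^kf),b^{m-k}h}.
\end{equation}
Boundedness on $L^p$ means that this form is $O(\|f\|_p\|h\|_{p'})$. The form depends only on the values of $b$ on the supports of $f$ and $h$, and it does not change when a constant is added to $b$. It is continuous in $b$ with respect to convergence in $L^{2m}_{\mathrm{loc}}$. By the John--Nirenberg inequality it is therefore continuous on $\BMO$. By Plancherel's theorem it is also continuous under bounded a.e.\ convergence of $\sigma$.

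\subsection{Regularization of symbols}
Let $\mu$ be a probability measure on the real $d\times d$ matrices with a smooth density that is radial in the Hilbert--Schmidt norm and supported in the unit ball. Then $\mu$ is invariant under $A\mapsto AU$ for orthogonal $U$. Hence the law of $A\xi/|\xi|$ does not depend on $\xi\ne0$. It is the law of the first column of $A$, so it has a density $\varphi\in C_c^\infty(\R^d)$. For $0<\delta\le1/2$ define
\[
\sigma^\delta(\xi)=\int\sigma(\xi+\delta A\xi)\ud\mu(A)=\frac1{(\delta|\xi|)^d}\int_{\R^d}\sigma(\eta)\varphi\Big(\frac{\eta-\xi}{\delta|\xi|}\Big)\ud\eta.
\]
The first expression gives
\begin{equation}\label{eq:reg1}
\|\sigma^\delta\|_{M_p}\le\|\sigma\|_{M_p},\qquad\|\sigma^\delta-\sigma\|_{M_p}\le\omega_p(\sigma,\delta).
\end{equation}
The second shows that $\sigma^\delta\to\sigma$ a.e.\ as $\delta\to0$, and that
\begin{equation}\label{eq:reg2}
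|\partial^\alpha\sigma^\delta(\xi)|\lesssim_\alpha\|\sigma\|_\infty(\delta|\xi|)^{-|\alpha|}.
\end{equation}
If $\sigma$ is homogeneous, so is $\sigma^\delta$.

\subsection{Chains}
Fix $0\le\phi\in C_c^\infty(B(0,1))$ with integral one. Put $\phi_j=2^{jd}\phi(2^j\cdot)$ and $b_j=\phi_j*b$. The first lemma is the standard telescoping estimate.

\begin{lem}\label{lem:tele}
For $j\in\Z$ and integers $N\ge1$ we have
\[
\|b_j-b_{j-N}\|_\infty\lesssim N\|b\|_{\BMO},\qquad\|\nabla b_j\|_\infty\lesssim2^j\|b\|_{\BMO}.
\]
\end{lem}
\begin{proof}
The functions $\phi_j-\phi_{j-1}$ and $2^{-j}\nabla\phi_j$ have mean zero, are supported in $B(0,2^{1-j})$ and are $O(2^{jd})$. Their convolutions with $b$ are thus $O(\|b\|_{\BMO})$. Summing $N$ consecutive differences gives the first claim.
\end{proof}

The second lemma allows the steps of a chain to be prescribed on a thin set. It is a version of a construction of Garnett--Jones \cite{GJ}.

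\begin{lem}\label{lem:chain}
Let $\beta_l\in C^\infty(\R^d)$, where $l$ runs over a finite set of integers. Suppose that
\[
|\beta_l|\le C_0,\qquad|\nabla\beta_l|\le C_02^{-l},\qquad\sum_{l\colon2^l\le\ell(Q)}\int_Q|\beta_l|\le C_0|Q|
\]
for all cubes $Q$, where $\ell(Q)$ is the side length. Then for every compact set $K$ there is $b\in C_c^\infty$ with $b=\sum_l\beta_l$ on $K$ and $\|b\|_{\BMO}\lesssim C_0$.
\end{lem}
\begin{proof}
Multiply each $\beta_l$ by $\chi(x/R)$, where $\chi\in C_c^\infty$ equals one near the origin. For large $R$ this changes nothing on $K$ and preserves the assumptions with a constant $\lesssim C_0$. Let $b$ be the sum of the new functions. On a cube $Q$, the terms with $2^l>\ell(Q)$ have total oscillation $\lesssim C_0\sum_{2^l>\ell(Q)}2^{-l}\ell(Q)\lesssim C_0$. The absolute value of the sum of the other terms has average $\lesssim C_0$.
\end{proof}

When applying Lemma \ref{lem:chain} we use a fixed $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$.

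\section{Boundedness of commutators}\label{sec:upper}
\subsection{Paraproduct expansion}
Let $\widehat\psi$ be smooth, real, even and supported in $\{1/2\le|\xi|\le2\}$, with $\sum_j\widehat\psi(2^{-j}\xi)^2=1$ for $\xi\ne0$. Let $\Delta_j$ be convolution with $\psi_j=2^{jd}\psi(2^j\cdot)$. Define $\widetilde\Delta_j$ in the same way, using a smooth symbol that is supported in $\{1/4\le|\xi|\le4\}$ and equals one on the support of $\widehat\psi$. For $b\in L^\infty$ and $k\ge0$ put
\[
P_j^kf(x)=\int(b_j(x)-b(y))^k\psi_j(x-y)f(y)\ud y.
\]
For example, $-P_j^1f=\Delta_j(bf)-b_j\Delta_jf$. This is what remains of $bf$ at frequency $2^j$ after removing the paraproduct that has no cancellation on $b$.

The next lemma does not involve $T_\sigma$. We prove it with the Cauchy integral argument of \cite{CRW} and the classical estimates
\begin{equation}\label{eq:classical}
\|(Mg_j)_j\|_{L^p(w;\ell^2)}\lesssim\|(g_j)_j\|_{L^p(w;\ell^2)},\qquad\|(\widetilde\Delta_jg)_j\|_{L^p(w;\ell^2)}\lesssim\|g\|_{L^p(w)}.
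\end{equation}
They hold for $1<p<\infty$ and $w\in A_p$, uniformly when $[w]_{A_p}$ is bounded, see \cite{AJ,Ku}.

\begin{lem}\label{lem:para}
For $b\in L^\infty$, $0\le k\le m$ and $1<p<\infty$ we have
\[
\|(P_j^kf)_j\|_{L^p(\ell^2)}\lesssim\|b\|_{\BMO}^k\|f\|_p.
\]
\end{lem}
\begin{proof}
Assume $\|b\|_{\BMO}\le1$. The function $P_j^kf$ is the $k$th derivative at $z=0$ of
\begin{equation}\label{eq:F}
F_j(z)=e^{zb_j}\Delta_j(e^{-zb}f).
\end{equation}
Let $|z|=\varepsilon$, $v=\operatorname{Re}(zb)$ and $g=e^{-zb}f$. If $\varepsilon=\varepsilon(d,p)$ is small, the John--Nirenberg inequality gives $[e^{pv}]_{A_p}\lesssim1$.

By Jensen's inequality, $|e^{zb_j}|\le\phi_j*e^v$. Since $\Delta_jg=\psi_j*\widetilde\Delta_jg$, we also have $|\Delta_jg(x)|\lesssim M\widetilde\Delta_jg(y)$ whenever $|x-y|\le2^{-j}$. Therefore
\[
|F_j(z)|\lesssim M(e^vM\widetilde\Delta_jg).
\]
Applying \eqref{eq:classical}, first with $w=1$ and then with $w=e^{pv}$, we get
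\[
\|(F_j(z))_j\|_{L^p(\ell^2)}\lesssim\|e^vg\|_p=\|f\|_p.
\]
Cauchy's formula on the circle $|z|=\varepsilon$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:expansion}
Let $b,\sigma\in L^\infty$ and $T_j=T_\sigma\widetilde\Delta_j$. Then
\[
\ave{C_b^m(T_\sigma)f,h}=\sum_{k_1+k_2+k_3=m}\frac{(-1)^{k_1}m!}{k_1!\,k_2!\,k_3!}\sum_{j\in\Z}\ave{C_{b_j}^{k_2}(T_j)P_j^{k_3}f,P_j^{k_1}h}.
\]
\end{lem}
\begin{proof}
Define $H_j$ by \eqref{eq:F} with $h$ in place of $f$. Since $T_\sigma=\sum_j\Delta_jT_j\Delta_j$, we have
\[
\ave{e^{zb}T_\sigma(e^{-zb}f),h}=\sum_j\ave{e^{zb_j}T_j(e^{-zb_j}F_j(z)),H_j(-z)}.
\]
Because $\|b_j\|_\infty\le\|b\|_\infty$, the sequences $(F_j)_j$ and $(H_j)_j$ are entire functions with values in $L^2(\ell^2)$. Likewise, $(e^{zb_j}T_je^{-zb_j})_j$ is an entire family of bounded operators on that space. Differentiate $m$ times at $z=0$.
\end{proof}

\subsection{The telescoping estimate}
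The number $N$ in the next proposition plays the role of the complexity in \cite{ALM}.

\begin{prop}\label{prop:piece}
Let $1<p<\infty$, and suppose that $\sigma$ is smooth outside the origin with $|\partial^\alpha\sigma(\xi)|\le D|\xi|^{-|\alpha|}$ for $|\alpha|\le d+m+1$. Then for every integer $N\ge1$ we have
\[
\|C_b^m(T_\sigma)\|_{L^p\to L^p}\lesssim N^m\big(\|\sigma\|_{M_p}+2^{-N}D\big)\|b\|_{\BMO}^m.
\]
\end{prop}
\begin{proof}
Truncating the real and imaginary parts of $b$ and using the continuity of \eqref{eq:form}, we may assume that $b$ is bounded and $\|b\|_{\BMO}\le1$. By Lemma \ref{lem:expansion}, and by Lemma \ref{lem:para} with the exponents $p$ and $p'$, it suffices to bound the diagonal operators
\[
(g_j)_j\mapsto(C_{b_j}^k(T_j)g_j)_j,\qquad0\le k\le m,
\]
on $L^p(\ell^2)$. Write $b_j=u_j+v_j$ with $v_j=b_{j-N}$. Then
\[
C_{b_j}^k(T_j)=\sum_{r=0}^k\binom krC_{u_j}^{k-r}\big(C_{v_j}^r(T_j)\big).
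\]
By Lemma \ref{lem:tele}, multiplication by $(u_j)_j$ has norm $\lesssim N$ on $L^p(\ell^2)$. The outer commutators thus cost a factor $\lesssim N^m$, and it remains to estimate $(C_{v_j}^r(T_j))_j$.

For $r=0$ its norm is $\lesssim\|\sigma\|_{M_p}$. This follows from $|\widetilde\Delta_jg_j|\lesssim Mg_j$, \eqref{eq:classical} and the Marcinkiewicz--Zygmund extension of $T_\sigma$ to $L^p(\ell^2)$.

Let $1\le r\le m$. Integration by parts bounds the convolution kernel of $T_j$ by a constant times $D2^{jd}(1+2^j|x|)^{-d-m-1}$. Lemma \ref{lem:tele} gives
\[
|v_j(x)-v_j(y)|^r\lesssim2^{-N}(2^j|x-y|)^r.
\]
Hence $|C_{v_j}^r(T_j)g|\lesssim2^{-N}D\,Mg$, and we conclude by \eqref{eq:classical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $\|b\|_{\BMO}\le1$ and $\delta_s=2^{-2^s}$, $s\ge0$. Put $\sigma_0=\sigma^{\delta_0}$ and $\sigma_s=\sigma^{\delta_s}-\sigma^{\delta_{s-1}}$ for $s\ge1$. The partial sums of $\sum_s\sigma_s$ converge to $\sigma$ boundedly and a.e.

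By \eqref{eq:reg2}, Proposition \ref{prop:piece} applies to $\sigma_s$ with $D\lesssim2^{(d+m+1)2^s}\|\sigma\|_\infty$. Choosing $N=(d+m+2)2^s$ we get
\[
\|C_b^m(T_{\sigma_s})\|_{L^p\to L^p}\lesssim2^{sm}\big(\|\sigma_s\|_{M_p}+2^{-2^s}\|\sigma\|_\infty\big).
\]
For $s=0,1$ this is $\lesssim\|\sigma\|_{M_p}$. For $s\ge2$, \eqref{eq:reg1} and the monotonicity of $\omega_p$ give
\[
2^{sm}\|\sigma_s\|_{M_p}\le2^{sm+1}\omega_p(\sigma,\delta_{s-1})\lesssim\int_{\delta_{s-1}}^{\delta_{s-2}}\omega_p(\sigma,t)\log^{m-1}\frac1t\,\frac{\ud t}t.
\]
Summing over $s$ proves the theorem.
\end{proof}

\section{Continuity of homogeneous symbols}\label{sec:lower}
\subsection{A uniform testing condition}
To treat all exponents at once, put
\[
\mathcal N(f,h)=\sup_{1<p<\infty}\|f\|_p\|h\|_{p'}.
\]
We call $\sigma\in L^\infty$ \emph{admissible} with constant $\Gamma$ if
\[
|\ave{C_b^m(T_\sigma)f,h}|\le\Gamma\|b\|_{\BMO}^m\,\mathcal N(f,h)
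\]
for all complex-valued $b,f,h\in C_c^\infty$. The following is the usual uniform boundedness principle for polynomials.

\begin{lem}\label{lem:baire}
Let $\sigma\in L^\infty$. If for every real $b\in\CMO$ the commutator $C_b^m(T_\sigma)$ is bounded on some $L^p$, $1<p<\infty$, then $\sigma$ is admissible.
\end{lem}
\begin{proof}
For non-zero $f,h\in C_c^\infty$ let $\Lambda(b)=\ave{C_b^m(T_\sigma)f,h}/\mathcal N(f,h)$. These are continuous homogeneous polynomials of degree $m$ on the Banach space of real $\CMO$ functions modulo constants. By assumption they form a pointwise bounded family. By Baire's theorem they are uniformly bounded on some ball with centre $b^*$ and radius $r$. The identity
\[
m!\,\Lambda(b)=\sum_{k=0}^m(-1)^{m-k}\binom mk\Lambda(b^*+kb)
\]
gives a uniform bound for $\|b\|_{\BMO}<r/m$. Homogeneity now gives the claim for real $b$.

If $b=b'+ib''$ with $b',b''$ real, then $t\mapsto\Lambda(b'+tb'')$ is a polynomial of degree at most $m$. Its value at $t=i$ is controlled by its maximum on $[0,1]$.
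\end{proof}

For an invertible matrix $B$ we have $(T_{\sigma\circ B}f)\circ B^t=T_\sigma(f\circ B^t)$. If $\|B\|,\|B^{-1}\|\le2$, composition with $B^t$ changes $\BMO$ norms and $\mathcal N$ by bounded factors. Thus, if $\sigma$ is admissible with constant $\Gamma$, then $\sigma\circ B$ is admissible with constant $\lesssim\Gamma$. By averaging, the same holds for $\sigma^\delta$, uniformly in $\delta$.

\subsection{Testing on a slab}
\begin{prop}\label{prop:slab}
Let $d\ge2$, and let $\sigma$ be homogeneous, continuous on $\Sp$ and admissible with constant $\Gamma$. Then
\[
|\sigma(\theta)-\sigma(\theta')|\lesssim(\Gamma+\|\sigma\|_\infty)\log^{-m}\Big(e+\frac1{|\theta-\theta'|}\Big),\qquad\theta,\theta'\in\Sp.
\]
\end{prop}
\begin{proof}
Write $x=(x',x_d)\in\R^{d-1}\times\R$. Fix an integer $N\ge1$ and put $\delta=2^{-N}$.

\emph{Step 1: the function $b$.} For $\eta\in\R^{d-1}$ write $E_\eta(x)=e^{2\pi i\eta\cdot x'}$. Suppose that $|\eta|\le\delta$ and define
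\[
\beta_l(x)=\zeta(2^{-l}x_d)E_\eta(x),\qquad0\le l<N.
\]
Then $|\beta_l|\le1$ and $|\nabla\beta_l|\lesssim2^{-l}+\delta\lesssim2^{-l}$. Moreover, $\int_Q|\beta_l|\le2^{l+2}\ell(Q)^{d-1}$ for every cube $Q$. So Lemma \ref{lem:chain} applies with $C_0\lesssim1$. Given a compact subset of the slab $\{|x_d|\le1\}$, we obtain $b\in C_c^\infty$ with $\|b\|_{\BMO}\lesssim1$ and $b=NE_\eta$ on that set.

\emph{Step 2: the test functions.} Fix $\chi\in C_c^\infty(\R^{d-1})$ and $g\in C_c^\infty(-1,1)$, both of $L^2$ norm one. For $R>0$ put
\[
f_R(x)=R^{-(d-1)/2}\chi(x'/R)\,g(x_d)e^{2\pi ix_d/\delta},\qquad h_R=E_{-m\eta}\overline{f_R}.
\]
Then $\mathcal N(f_R,h_R)\lesssim1$. Take $b$ from Step 1 for the common support of these functions. By \eqref{eq:form} and Plancherel's theorem,
\begin{align*}
\ave{C_b^m(T_\sigma)f_R,h_R}&=N^m\sum_{k=0}^m(-1)^k\binom mk\int T_\sigma(E_{k\eta}f_R)\,\overline{E_{k\eta}f_R}\\
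&=N^m\sum_{k=0}^m(-1)^k\binom mk\int\sigma(\xi'+k\eta,\xi_d)|\widehat{f_R}(\xi)|^2\ud\xi.
\end{align*}
Here $|\widehat{f_R}(\xi)|^2=R^{d-1}|\widehat\chi(R\xi')|^2G(\xi_d)$, where $G(\tau)=|\widehat g(\tau-\delta^{-1})|^2$ has integral one. We use admissibility and let $R\to\infty$. Dominated convergence gives
\begin{equation}\label{eq:difference}
\Big|\sum_{k=0}^m(-1)^k\binom mk\int_\R\sigma(k\eta,\tau)G(\tau)\ud\tau\Big|\lesssim\Gamma N^{-m},\qquad|\eta|\le\delta.
\end{equation}

\emph{Step 3: a smooth approximation.} By homogeneity, $\sigma(0,\tau)=\sigma(e_d)$ for $\tau>0$. As $\int_{-\infty}^0G\lesssim\delta$, the term $k=0$ in \eqref{eq:difference} equals $\sigma(e_d)+O(\delta\|\sigma\|_\infty)$.

Let $\gamma$ be a smooth probability density supported in the unit ball of $\R^{d-1}$. Averaging \eqref{eq:difference} against $\delta^{1-d}\gamma(\eta/\delta)\ud\eta$ yields
\begin{equation}\label{eq:approx}
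\Big|\sigma(e_d)-\int_{\R^d}\sigma\rho\Big|\lesssim\Gamma N^{-m}+\delta\|\sigma\|_\infty,
\end{equation}
where
\[
\rho(\xi)=\sum_{k=1}^m(-1)^{k+1}\binom mk(k\delta)^{1-d}\gamma\Big(\frac{\xi'}{k\delta}\Big)G(\xi_d).
\]
The function $\rho$ does not depend on $\sigma$. A derivative of $\rho$ costs at most a factor $C\delta^{-1}$, and $|\xi|\lesssim\delta^{-1}(1+|\xi_d-\delta^{-1}|)$ on its support. Since $\widehat g$ is a Schwartz function, it follows that
\begin{equation}\label{eq:rho}
\int_{\R^d}|\xi|\,|\nabla\rho(\xi)|\ud\xi\lesssim\delta^{-2}.
\end{equation}

\emph{Step 4: rotations.} Let $t=|\theta-\theta'|>0$. Choose rotations $U,U'$ with $Ue_d=\theta$ and $U'e_d=\theta'$ that are joined by a path of length $\lesssim t$ in $SO(d)$. Differentiating along this path and using \eqref{eq:rho}, we get
\[
\Big|\int(\sigma\circ U-\sigma\circ U')\rho\Big|\le\|\sigma\|_\infty\|\rho\circ U^{-1}-\rho\circ(U')^{-1}\|_1\lesssim t\delta^{-2}\|\sigma\|_\infty.
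\]
Now apply \eqref{eq:approx} to $\sigma\circ U$ and $\sigma\circ U'$. This gives
\[
|\sigma(\theta)-\sigma(\theta')|\lesssim\Gamma N^{-m}+(\delta+t\delta^{-2})\|\sigma\|_\infty.
\]
With $N=\max(1,\lfloor\frac13\log_2(1/t)\rfloor)$ we have $\delta+t\delta^{-2}\lesssim t^{1/3}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
By Lemma \ref{lem:baire}, $\sigma$ is admissible. The symbols $\sigma^\delta$ are homogeneous, smooth on $\Sp$, uniformly bounded and uniformly admissible. They therefore satisfy the estimate of Proposition \ref{prop:slab} with a common constant. By the Arzel\`a--Ascoli theorem they converge uniformly on $\Sp$ along a sequence $\delta\to0$. The limit satisfies the same estimate and equals $\sigma$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Necessity follows from Theorem \ref{thm:nec}. Conversely, the assumption gives $\omega_2(\sigma,t)=O(\log^{-m-1}(1/t))$ for every $m$, so Theorem \ref{thm:suff} applies.
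\end{proof}

\section{Rough homogeneous singular integrals}\label{sec:rough}
We recall the following facts, see \cite{CZ} and \cite[Section 5.2]{Gr}. Suppose that $\Omega$ has mean zero, and is either in $L\log L$ or odd and integrable. Then $T_\Omega$ is the multiplier with the homogeneous symbol
\begin{equation}\label{eq:symbol}
\sigma_\Omega(\xi)=\int_{\Sp}\Omega(\theta)\kappa(\xi\cdot\theta)\ud\theta,\quad|\xi|=1,\qquad\kappa(u)=\log\frac1{|u|}-\frac{i\pi}2\operatorname{sgn}u.
\end{equation}
For $1<p<\infty$ we have
\begin{equation}\label{eq:CZ}
\|\sigma_\Omega\|_{M_p}\lesssim\|\Omega\|_{L\log L},\qquad\text{and}\qquad\|\sigma_\Omega\|_{M_p}\lesssim\|\Omega\|_1\quad\text{for odd }\Omega.
\end{equation}

For bounded $\Omega$ we also have
\begin{equation}\label{eq:holder}
|\sigma_\Omega(\xi)-\sigma_\Omega(\xi')|\lesssim\|\Omega\|_\infty|\xi-\xi'|^{1/2},\qquad\xi,\xi'\in\Sp.
\end{equation}
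Indeed, let $t=|\xi-\xi'|$. Where $|\xi\cdot\theta|>2t$, we have $|\kappa(\xi\cdot\theta)-\kappa(\xi'\cdot\theta)|\lesssim t/|\xi\cdot\theta|$. Elsewhere both $|\xi\cdot\theta|$ and $|\xi'\cdot\theta|$ are at most $3t$, and we integrate the two terms separately. Each region contributes $\lesssim\|\Omega\|_\infty t\log(e+1/t)$.

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $F_1=\{|\Omega|\le2\}$ and $F_\nu=\{2^{\nu-1}<|\Omega|\le2^\nu\}$ for $\nu\ge2$. Put $a_\nu=\int_{F_\nu}|\Omega|$, so that $\sum_\nu\nu^na_\nu<\infty$. Let $\Omega_\nu$ be $\Omega1_{F_\nu}$ minus its mean, and let $\sigma_\nu=\sigma_{\Omega_\nu}$. Then $\Omega_\nu$ has the parity of $\Omega$, and $\|\Omega_\nu\|_1\le2a_\nu$ and $\|\Omega_\nu\|_\infty\le2^{\nu+1}$.

The inequality $\|F\|_{L\log L}\lesssim\|F\|_1\log(e+\|F\|_\infty/\|F\|_1)$ gives $\|\Omega_\nu\|_{L\log L}\lesssim\nu(a_\nu+2^{-\nu})$. For either parity, \eqref{eq:CZ} therefore yields
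\[
\|\sigma_\nu\|_{M_p}\lesssim\nu^{n-m}(a_\nu+2^{-\nu}).
\]
In particular, $\sigma_\Omega=\sum_\nu\sigma_\nu$ with convergence in $M_p$.

By \eqref{eq:holder} we have $\omega_2(\sigma_\nu,t)\lesssim2^\nu t^{1/2}$, and by \eqref{eq:CZ} we have $\omega_q(\sigma_\nu,t)\lesssim_q2^\nu$ for all $1<q<\infty$. Interpolation gives $\varepsilon=\varepsilon(p)\in(0,1)$ such that
\[
\omega_p(\sigma_\nu,t)\lesssim\min\big(\|\sigma_\nu\|_{M_p},2^\nu t^\varepsilon\big).
\]
Splitting the integral at $t=2^{-2\nu/\varepsilon}$, we obtain
\[
\int_0^{1/2}\omega_p(\sigma_\nu,t)\log^{m-1}\frac1t\,\frac{\ud t}t\lesssim\nu^m\big(\|\sigma_\nu\|_{M_p}+2^{-\nu}\big)\lesssim\nu^n(a_\nu+2^{-\nu}).
\]
This is summable in $\nu$, and Theorem \ref{thm:suff} completes the proof.
\end{proof}

\subsection{Kernels concentrated on caps}
For $0<r\le1/16$ let $\Sigma_r=\{\theta\in\Sp\colon|\theta-e_1|<r\}$. In the even and odd case, respectively, define
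\[
W_r=\frac{1_{\Sigma_r}+1_{-\Sigma_r}}{2|\Sigma_r|}-\frac1{|\Sp|},\qquad W_r=\frac{1_{\Sigma_r}-1_{-\Sigma_r}}{2|\Sigma_r|}.
\]
Put $\xi_r=\sqrt r\,e_1+\sqrt{1-r}\,e_2$, so that $|\xi_r-e_2|\le2\sqrt r$.

\begin{lem}\label{lem:caps}
The symbol $\sigma_{W_r}$ is continuous on $\Sp$, and
\[
\|\sigma_{W_r}\|_\infty\lesssim\log^{n-m}\frac1r\lesssim|\sigma_{W_r}(e_2)-\sigma_{W_r}(\xi_r)|.
\]
\end{lem}
\begin{proof}
Continuity follows from \eqref{eq:holder}. For $\theta\in\Sigma_r$ we have
\begin{equation}\label{eq:angles}
|e_2\cdot\theta|<r,\qquad\xi_r\cdot\theta\ge\sqrt r-r\ge\sqrt r/2.
\end{equation}

In the even case $n-m=1$. By \eqref{eq:symbol}, $\sigma_{W_r}(\xi)$ is the average of $\log(1/|\xi\cdot\theta|)$ over $\Sigma_r$, minus a dimensional constant. This average is non-negative. By Jensen's inequality it is at most
\[
2\log\Big(\frac1{|\Sigma_r|}\int_{\Sp}|\xi\cdot\theta|^{-1/2}\ud\theta\Big)\lesssim\log\frac1r.
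\]
On the other hand, \eqref{eq:angles} gives
\[
\sigma_{W_r}(e_2)-\sigma_{W_r}(\xi_r)\ge\log\frac1r-\log\frac2{\sqrt r}\ge\frac14\log\frac1r.
\]

In the odd case $n-m=0$, and $\sigma_{W_r}(\xi)$ is $-i\pi/2$ times the average of $\operatorname{sgn}(\xi\cdot\theta)$ over $\Sigma_r$. This average is $0$ at $\xi=e_2$ by symmetry, and $1$ at $\xi=\xi_r$ by \eqref{eq:angles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Choose an increasing sequence $t_k\to\infty$ with $\Phi(t_k)\le4^{-k}\log^nt_k$. Define $r_k$ by $|\Sigma_{r_k}|=1/t_k$, and put
\[
L_k=\log\frac1{r_k}\sim\log t_k,\qquad H_k=kL_k^{-n}t_k.
\]
We let $t_k$ grow so fast that $L_k\ge2^{k+1}$ and $2/|\Sp|\le H_1\le H_2\le\cdots$. Then $r_k\le1/16$ and $H_k\le t_k$.

For a real sequence $c\in\ell^1$ define
\[
\Omega_c=\sum_{k\ge1}c_k\,kL_k^{-n}W_{r_k},\qquad\sigma_c=\sum_{k\ge1}c_k\,kL_k^{-n}\sigma_{W_{r_k}}.
\]
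By Lemma \ref{lem:caps} the second series converges uniformly. Thus $\sigma_c$ is continuous on $\Sp$ and $\|\sigma_c\|_\infty\lesssim\|c\|_{\ell^1}$. Consider the bounded linear maps
\[
\lambda_k(c)=L_k^m\big(\sigma_c(e_2)-\sigma_c(\xi_{r_k})\big).
\]
Testing on the $k$th unit vector and using Lemma \ref{lem:caps}, we see that $\|\lambda_k\|\gtrsim k$. By the Banach--Steinhaus theorem there is $c$ with $\|c\|_{\ell^1}\le1$ and
\begin{equation}\label{eq:blowup}
\sup_k|\lambda_k(c)|=\infty.
\end{equation}
Set $\Omega=\Omega_c$. It is real, has the required parity and has mean zero.

We check its size. It is bounded outside $\pm\Sigma_{r_1}$, and on $\pm(\Sigma_{r_k}\setminus\Sigma_{r_{k+1}})$ it satisfies $|\Omega|\le H_k/2+1/|\Sp|\le H_k\le t_k$. Hence
\[
\int_{\Sp}|\Omega|\Phi(|\Omega|)\le C+2\sum_kkL_k^{-n}\Phi(t_k)\le C+C\sum_kk4^{-k}<\infty.
\]
The same computation with $\log^a(e+t)$ in place of $\Phi(t)$ leads to $\sum_kkL_k^{a-n}$, which converges for $a<n$. In the even case the series defining $\Omega$ converges in $L\log L$, because $\|W_{r_k}\|_{L\log L}\lesssim L_k$. In the odd case it converges in $L^1$. By \eqref{eq:CZ}, the symbol of $T_\Omega$ is therefore $\sigma_c$.

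Since $|e_2-\xi_{r_k}|\le2\sqrt{r_k}$, \eqref{eq:blowup} shows that the continuous function $\sigma_c$ violates the conclusion of Theorem \ref{thm:nec}. So there is a real $b\in\CMO$ for which $C_b^m(T_\Omega)$ is unbounded on every $L^p$.

Finally, $\|W_r\circ U-W_r\|_1\lesssim\min(1,\|U-I\|/r)$ for rotations $U$. In the even case $n\ge2$, and so
\[
\int_0^1\sup_{\|U-I\|\le t}\|\Omega\circ U-\Omega\|_1\frac{\ud t}t\lesssim\sum_k|c_k|\,kL_k^{1-n}<\infty.
\]
This $L^1$-Dini condition implies H\"ormander's condition by Calder\'on--Weiss--Zygmund \cite{CWZ}.
\end{proof}

\appendix
\section{Lacunary multipliers}\label{app}
Here we show that the Dini condition of Theorem \ref{thm:suff} is sharp for $p=2$. In particular, the necessary condition of Theorem \ref{thm:nec} is not sufficient for a fixed order $m$.

\begin{prop}
Let $d\ge2$ and $m\ge1$. Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and concave, with $\omega(0)=0$ and
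\[
\int_0^{1/2}\omega(t)\log^{m-1}\frac1t\,\frac{\ud t}t=\infty.
\]
Then there is a homogeneous $\sigma$ whose modulus of continuity on $\Sp$ is $O(\omega)$, and a real $b\in\CMO$, such that $C_b^m(T_\sigma)$ is unbounded on every $L^p$, $1<p<\infty$.
\end{prop}
\begin{proof}
In this proof constants may depend on $\omega$.

\emph{Step 1: the symbol.} For $s\ge1$ let $N_s=2^{4^s}$. The assumption gives $\sum_s4^{sm}\omega(1/N_s)=\infty$. Summation by parts shows that the series still diverges with $\omega(1/N_s)-\omega(1/N_{s+1})$ in place of $\omega(1/N_s)$. Let $c_s$ be this difference if $\omega(1/N_s)\ge N_s^{-1/2}$, and let $c_s=0$ otherwise. The discarded terms have a finite sum, so
\begin{equation}\label{eq:diverge}
\sum_s4^{sm}c_s=\infty.
\end{equation}

Fix an even $0\le u\in C_c^\infty(-\frac14,\frac14)$ with $u(0)>0$ and integral one. Define
\[
\sigma=\sum_sc_s\sigma_s,\qquad\sigma_s(\xi)=e^{2\pi iN_s\xi_1/\xi_d}\prod_{j=1}^{d-1}\widehat u(\xi_j/\xi_d),
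\]
with $\sigma_s=0$ when $\xi_d=0$. We have $|\sigma_s|\le1$. By the rapid decay of $\widehat u$ and its derivative, $\sigma_s$ has Lipschitz constant $\lesssim N_s$ on $\Sp$. The modulus of continuity of $\sigma$ at $t$ is thus $\lesssim\sum_sc_s\min(1,N_st)$.

The terms with $N_s>1/t$ sum to at most $\omega(t)$. Let $r$ be the largest index with $N_r\le1/t$ and $c_r\ne0$, if there is one. Then $\omega(1/N_r)\ge N_r^{-1/2}$, and concavity gives
\[
\sum_{s\le r}c_sN_s\lesssim\omega(1/N_r)N_r+N_r^{1/4}\lesssim\omega(1/N_r)N_r\le\omega(t)/t.
\]
So $\sigma$ has modulus of continuity $O(\omega)$. By Lemma \ref{lem:baire}, it remains to show that $\sigma$ is not admissible.

\emph{Step 2: the function $b$.} Fix $S\ge1$ and let $Y$ be the set of the $2^S$ integers
\[
y=\sum_{s=1}^S\epsilon_s(y)N_s,\qquad\epsilon_s(y)\in\{0,1\}.
\]
If $s$ is the highest digit in which $y,y'\in Y$ differ, then $|y-y'|>N_s/2+1$. Let $Y_s$ consist of those $y\in Y$ whose lowest non-zero digit is the $s$th. For $s\le S$ and $2\cdot4^{s-1}\le l<3\cdot4^{s-1}$ put
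\[
\beta_l(x_1)=\sum_{y\in Y_s}\zeta(2^{-l}(x_1-y)).
\]
For these $l$ we have $1+\sum_{r<s}N_r\le2^l$ and $2^{l+1}\le N_s/2$. The bumps in $\beta_l$ are therefore disjoint, and $\beta_l=\epsilon_s(y)$ on $[y-1,y+1]$ for every $y\in Y$. Consequently $\beta=\sum_l\beta_l$ satisfies
\begin{equation}\label{eq:digits}
\beta=\sum_{s=1}^S4^{s-1}\epsilon_s(y)\qquad\text{on }[y-1,y+1],\quad y\in Y.
\end{equation}

We check the last assumption of Lemma \ref{lem:chain}; the others are clear. Let $J$ be an interval with $2^q\le|J|<2^{q+1}$, and let $l\le q$ belong to the $s$th block. The centres of the bumps of $\beta_l$ that meet $J$ lie in an interval of length $2^{q+3}$. They can differ only in digits $r>s$ with $4^r\le q+4$. Their number is thus at most $\max(1,(q+4)/4^s)\le q-l+5$. Hence
\[
\sum_{l\le q}\int_J\beta_l\lesssim\sum_{l\le q}2^l(q-l+5)\lesssim|J|.
\]
Viewed as a function on $\R^d$, $\beta$ therefore agrees on any given compact set with some $b\in C_c^\infty$ satisfying $\|b\|_{\BMO}\lesssim1$, uniformly in $S$.

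\emph{Step 3: testing.} Suppose that $\sigma$ is admissible with constant $\Gamma$. With $\chi$ as in the proof of Proposition \ref{prop:slab}, put
\[
f_0=\sum_{y\in Y}u(\cdot-y),\qquad f_R(x)=f_0(x_1)R^{-(d-1)/2}\chi\Big(\frac{(x_2,\ldots,x_d)}R\Big)e^{2\pi ix_d}.
\]
Then $\mathcal N(f_R,\overline{f_R})\lesssim2^S$, and Step 2 gives $|\ave{C_\beta^m(T_\sigma)f_R,\overline{f_R}}|\lesssim\Gamma2^S$.

Let $R\to\infty$. By Plancherel's theorem and dominated convergence, this form tends to the one-dimensional commutator form with the symbol $\sigma(\xi_1,0,\ldots,0,1)$. That multiplier has the kernel $\sum_sc_su(\cdot+N_s)$, so the limit is
\[
\sum_sc_s\sum_{y,y'\in Y}(\beta(y)-\beta(y'))^m\iint u(v-y)\,u(v-v'+N_s)\,u(v'-y')\ud v\ud v'.
\]
The double integral vanishes unless $y'=y+N_s$, in which case it equals a positive constant depending only on $u$. By lacunarity, $y'=y+N_s$ holds exactly when $s\le S$ and $y'$ arises from $y$ by changing the $s$th digit from $0$ to $1$. For each $s\le S$ there are $2^{S-1}$ such pairs, and \eqref{eq:digits} gives $\beta(y)-\beta(y')=-4^{s-1}$ for all of them. We conclude that $\sum_{s\le S}4^{sm}c_s\lesssim\Gamma$ for every $S$, which contradicts \eqref{eq:diverge}.
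\end{proof}

\end{document}
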